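# A short proof of the Mironov–Sampat theorems on jointly cyclic polynomials and maximal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov and Sampat gave a criterion for a family of polynomials to be jointly cyclic in a topological vector space of holomorphic functions. We prove it in full generality by one elementary choice: a maximal product of linear factors that stays outside the invariant subspace. This product gives both the common zero and the continuous evaluation there. We also give a shorter proof of their second principal theorem, on Hilbert spaces with prescribed boundary evaluations. That proof does not need their $G_\delta$ hypothesis, and so solves a problem they left open.

## 1. Statements and earlier work

Write $\mathcal P=\mathbb C[z_1,\dots,z_d]$. Let $X$ be a Hausdorff topological vector space, not necessarily locally convex, of holomorphic functions on a nonempty open set $\Omega\subset\mathbb C^d$. As in [MS], assume:

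- **P1.** $\mathcal P$ is a dense subspace of $X$.
- **P2.** Evaluation at each point of $\Omega$ is continuous.
- **P3.** Multiplication by each $z_j$ maps $X$ continuously into $X$.

The *maximal domain* $\Omega_{\max}$ is the set of $w\in\mathbb C^d$ for which $p\mapsto p(w)$ extends from $\mathcal P$ to a continuous linear functional on $X$.

For $\mathcal F\subset\mathcal P$, let $V(\mathcal F)$ be its common zero set, $(\mathcal F)$ the ideal it generates, and $[\mathcal F]$ the closure of that ideal in $X$. By P3, $[\mathcal F]$ is *invariant*, that is, stable under multiplication by polynomials. The family is *jointly cyclic* if $[\mathcal F]=X$, and a polynomial $g$ is *cyclic* if $[g]=X$.

A family with no nonzero member vanishes on $\Omega$ and is not jointly cyclic. We set this trivial case aside. The main theorem of [MS] is the following.

**Theorem 1** ([MS, Theorem 3.7, Corollaries 3.9 and 3.6]). *Let $g$ be the greatest common divisor of $\mathcal F\subset\mathcal P$, and let $\mathcal G=\{f/g:f\in\mathcal F\}$.*

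*(a) If $V(\mathcal G)$ is finite, then $\mathcal F$ is jointly cyclic if and only if $g$ is cyclic and $V(\mathcal F)\cap\Omega_{\max}=\emptyset$.*

*(b) If $d=2$, the same equivalence holds for every $\mathcal F$.*

*(c) If $d=1$, then $\mathcal F$ is jointly cyclic if and only if $V(\mathcal F)\cap\Omega_{\max}=\emptyset$.*

The second theorem concerns which sets occur as $\Omega_{\max}$. Let $\mathbb D$ and $\mathbb T$ be the open unit disk and the unit circle.

**Theorem 2.** *(a) If $X$ is metrizable, then $\Omega_{\max}$ is an $F_\sigma$ set.*

*(b) For every $F_\sigma$ set $\Gamma\subset\mathbb T$ there is a Hilbert space satisfying P1–P3 on $\mathbb D$ with $\Omega_{\max}=\mathbb D\cup\Gamma$.*

### Earlier proofs

The proof of Theorem 1(a) in [MS] follows the tradition of Ahern and Clark [AC]. It removes $g$ using a proposition on products of jointly cyclic families, and then invokes the finite codimension of $(\mathcal G)$. It constructs compatible direct sum decompositions of $\mathcal P$ and $X$, and finishes with the closed-kernel criterion for continuity and the Nullstellensatz. Part (b) also uses a lemma of Yang [Y, Lemma 6.1]. Part (c) is proved separately.

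A shorter route can be assembled from Gelca's work [G], although Theorem 1 is not stated there. In a Noetherian ring, an ideal contains a power of the product of its associated primes, and a product of dense ideals is dense [G, Lemma 1.2 and proof of Theorem 2.1]. One then identifies these primes with points by the Nullstellensatz, and shows that the ideal of a point outside $\Omega_{\max}$ is dense. In two variables, Gelca classifies the primes by dimension theory.

For a single polynomial in one variable and a normed space, there is a short proof by cancelling linear factors in turn; see Nikolski [N, Proposition 1.4(C)].

Theorem 2(a) is [MS, Theorem 4.1], an analogue of Nikol'skaya's theorem on point spectra [Nk]. Theorem 2(b) is proved in [MS, Theorems 4.3–4.5] when $\Gamma$ is **both $F_\sigma$ and $G_\delta$**. That proof uses weighted Bergman norms with two derivatives, convergence of dilations, estimates in Stolz angles, and a diagonal choice of weights. The general case is [MS, Problem 4.7].

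### What is new

1. All three parts of Theorem 1 follow from Lemma 3 below. The argument uses no codimension, complements, prime ideals or products of dense ideals, and no preliminary description of $\Omega_{\max}$. The Nullstellensatz is used once in (a), and not at all in (b) and (c).
2. Theorem 2(b) is proved for every $F_\sigma$ set, using only the Weierstrass approximation theorem and elementary Hilbert space facts. This answers [MS, Problem 4.7]. I know of no earlier solution.

Lemma 3 combines two known ideas. One is finding an eigenvector by factoring an annihilating polynomial, as in [Ax]. The other is Gelca's observation that $\{p:pq\in I\}$ is closed when the ideal $I$ is closed [G, proof of Theorem 1.1]. The last step of Section 3 is the standard construction of a reproducing kernel space from a sequence of functions; compare [Ar].

## 2. Proof of Theorem 1

Besides the fundamental theorem of algebra and Gauss's lemma, we use two textbook facts.

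- If $M$ is a closed subspace of $X$, then $X/M$ is a Hausdorff topological vector space. Every one-dimensional subspace of such a space is closed and has the usual topology of $\mathbb C$ [R, Theorems 1.41 and 1.21].
- Hilbert's Nullstellensatz: a polynomial vanishing on $V(\mathcal G)$ has a power in $(\mathcal G)$.

**Lemma 3.** *Let $M\ne X$ be a closed invariant subspace. Suppose that, for each $j$, it contains a nonzero polynomial $a_j$ in $z_j$ alone. Then the polynomials in $M$ have a common zero in $\Omega_{\max}$.*

*Proof.* List the linear factors $z_j-\lambda$ of $a_1,\dots,a_d$, with multiplicity. Choose a maximal sublist whose product $q$ is not in $M$. This is possible because the empty product $1$ is not in $M$, by P1.

For each $j$ the sublist omits some factor $z_j-w_j$ of $a_j$, since otherwise $q$ would be a multiple of $a_j\in M$. By maximality, $(z_j-w_j)q\in M$. Hence, with $w=(w_1,\dots,w_d)$ and $\pi:X\to X/M$ the quotient map,
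$$
\pi(qp)=p(w)\,\pi(q)\quad\text{for all }p\in\mathcal P,\qquad\text{where }\pi(q)\neq0. \tag{1}
$$

If $p\in M$, the left side is zero, so $p(w)=0$.

By (1) and P1, the continuous linear map $x\mapsto\pi(qx)$ sends all of $X$ into the closed line $\mathbb C\,\pi(q)\cong\mathbb C$. It is therefore a continuous functional extending $p\mapsto p(w)$. Thus $w\in\Omega_{\max}$. ∎

*Proof of Theorem 1.* Put $M=[\mathcal F]$.

The stated conditions are necessary. If $M=X$, then $g$ is cyclic because $M\subset[g]$. A point of $V(\mathcal F)\cap\Omega_{\max}$ would give a continuous functional that vanishes on $M$ but not at $1$.

For sufficiency it is enough to find, for each $j$, a nonzero $a_j\in\mathbb C[z_j]\cap M$. Since $V(\mathcal F)\cap\Omega_{\max}=\emptyset$, Lemma 3 then forces $M=X$.

In (c), take any nonzero member of $\mathcal F$.

In (a) and (b), $g$ is cyclic, so every $a\in(\mathcal G)$ satisfies
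$$a\in a\,\overline{g\mathcal P}\subset\overline{ag\mathcal P}\subset M .$$
It therefore suffices to find the $a_j$ in $(\mathcal G)$.

In (a), the Nullstellensatz lets us take a power of $\prod_{v\in V(\mathcal G)}(z_j-v_j)$.

In (b), the members of $\mathcal G$ have greatest common divisor $1$ in $\mathcal P$. By Gauss's lemma the same holds in the principal ideal domain $\mathbb C(z_1)[z_2]$. So $1$ is a finite combination of them with coefficients in that ring. Clearing denominators gives $a_1$, and exchanging the variables gives $a_2$. ∎

**Remark.** The one use of the Nullstellensatz is inherent in the statement of (a). Give $X=\mathcal P$ the weak topology defined by all linear functionals. Then P1–P3 hold and every subspace is closed. In this space, (a) implies that polynomials without a common zero generate the unit ideal, which is the weak Nullstellensatz.

## 3. Proof of Theorem 2

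### Part (a)

We include the argument of [MS] for completeness. Let $(U_n)$ be a countable base of neighborhoods of $0$. A continuous linear functional on the dense subspace $\mathcal P$ is uniformly continuous, so it extends to $X$. Hence
$$
\Omega_{\max}=\bigcup_n\ \bigcap_{p\in\mathcal P\cap U_n}\{w:|p(w)|\le1\},
$$
which is an $F_\sigma$ set. ∎

### Part (b)

We write $\mathbb D\cup\Gamma$ as the set where a sum of squared moduli of polynomials converges. The space will consist of the $\ell^2$ combinations of those polynomials.

**Step 1: a series on the circle.** Write $\Gamma$ as the union of closed sets $\Gamma_1\subset\Gamma_2\subset\cdots$. On $\mathbb T$ put $\delta_n=\min\{1,\operatorname{dist}(\cdot,\Gamma_n)\}$, with $\delta_n=1$ if $\Gamma_n$ is empty. The geometric series
$$\sum_{m\ge0}\delta_n(1-\delta_n)^m$$
equals $0$ on $\Gamma_n$ and $1$ elsewhere on $\mathbb T$.

Enumerate the square roots of its terms, over all $n$ and $m$, as $\varphi_1,\varphi_2,\dots$. These are continuous functions $\mathbb T\to[0,1]$, and $\sum_j\varphi_j(\zeta)^2$ counts the $n$ for which $\zeta\notin\Gamma_n$. Thus
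$$
\sum_{j\ge1}\varphi_j(\zeta)^2<\infty\iff\zeta\in\Gamma. \tag{2}
$$

**Step 2: polynomials.** Fix $j\ge1$. Approximate $\varphi_j$ uniformly by a trigonometric polynomial and multiply by a power of $z$. This gives a polynomial $u$ with
$$\bigl|\,|u|-\varphi_j\bigr|<2^{-j}\quad\text{on }\mathbb T.$$
By compactness there is $\rho\in(0,1)$ such that $|u(r\zeta)|<\varphi_j(\zeta)+2^{-j}$ for all $\zeta\in\mathbb T$ and $\rho\le r\le1$.

Choose $N$ so that $|z^Nu(z)|\le2^{-j}$ for $|z|\le\rho$, and set $p_j=z^{j+N}u$. For all $\zeta\in\mathbb T$ and $0\le r\le1$ we then have
$$
|p_j(r\zeta)|\le r^j\bigl(\varphi_j(\zeta)+2^{-j}\bigr),
\qquad
|p_j(\zeta)|\ge\varphi_j(\zeta)-2^{-j}. \tag{3}
$$

Put $p_0=1$ and $e_{jk}=z^kp_j/(k+1)$ for $j,k\ge0$. For $w\in\mathbb C$ define
$$
K(w)=\sum_{j,k\ge0}|e_{jk}(w)|^2
=\Bigl(\sum_{k\ge0}\frac{|w|^{2k}}{(k+1)^2}\Bigr)\Bigl(1+\sum_{j\ge1}|p_j(w)|^2\Bigr).
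$$
This function has three properties.

- **(i)** $K$ is bounded on compact subsets of $\mathbb D$, because (3) gives $|p_j(z)|\le2|z|^j$ there.
- **(ii)** For each $\zeta\in\Gamma$, $K$ is bounded on the radius $\{r\zeta:0\le r<1\}$, by (2) and the upper bound in (3).
- **(iii)** $K(w)=\infty$ for $w\notin\mathbb D\cup\Gamma$. If $|w|>1$, the first factor diverges. If $w\in\mathbb T\setminus\Gamma$, the second diverges, by (2) and the lower bound in (3).

**Step 3: the space.** For $c=(c_{jk})\in\ell^2$ let $Tc=\sum c_{jk}e_{jk}$. By (i) and Cauchy–Schwarz, the series converges locally uniformly on $\mathbb D$, and $|(Tc)(z)|\le K(z)^{1/2}\|c\|$. In particular $\ker T$ is closed.

Let $H=T(\ell^2)$, with the norm $\|f\|=\min\{\|c\|:Tc=f\}$. Then $H\cong\ell^2/\ker T$ is a Hilbert space of holomorphic functions on $\mathbb D$, and
$$
|f(z)|\le K(z)^{1/2}\|f\|\qquad(f\in H,\ z\in\mathbb D). \tag{4}
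$$

Inequality (4) gives P2. The finitely supported sequences are dense in $\ell^2$, and their image is exactly $\mathcal P$ because $p_0=1$. This gives P1. The identity $ze_{jk}=\frac{k+2}{k+1}e_{j,k+1}$ shows that $zf\in H$ and $\|zf\|\le2\|f\|$. This gives P3.

It remains to compute $\Omega_{\max}$. Let $\zeta\in\Gamma$. Apply (4) to a polynomial at $z=r\zeta$ and let $r\to1$. By (ii), evaluation at $\zeta$ is bounded on $\mathcal P$. Hence $\mathbb D\cup\Gamma\subset\Omega_{\max}$.

Conversely, suppose $|p(w)|\le C\|p\|$ for all polynomials $p$. Then every finitely supported $c$ satisfies
$$\Bigl|\sum c_{jk}e_{jk}(w)\Bigr|\le C\|Tc\|\le C\|c\| .$$
Taking $c_{jk}=\overline{e_{jk}(w)}$ on arbitrary finite sets of indices gives $K(w)\le C^2$. By (iii), $w\in\mathbb D\cup\Gamma$. ∎

Parts (a) and (b) together show that, for $\Gamma\subset\mathbb T$, the set $\mathbb D\cup\Gamma$ is the maximal domain of a Hilbert space satisfying P1–P3 on $\mathbb D$ if and only if $\Gamma$ is $F_\sigma$.
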